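\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{A short proof of the projection theorems for dimension profiles and exceptional directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\rn{\mathbb{R}^n}
\newcommand\ubd{\overline{\dim}_{\rm B}}
\newcommand\lbd{\underline{\dim}_{\rm B}}
\newcommand\pkd{\dim_{\rm P}}
\newcommand\hdd{\dim_{\rm H}}
\newcommand\M{\mathcal{M}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\begin{document}
\maketitle

\begin{abstract}
\noindent Falconer used capacities to express the box and packing dimensions of almost all projections of a set $E\subset\rn$, and to bound the dimension of the sets of exceptional subspaces. We give a short proof of these theorems in full. Firstly, the upper bound is obtained by testing the capacity on equal point masses, with no equilibrium measures. Secondly, the Fourier analysis of the exceptional sets is reduced to two applications of one elementary inequality. Thirdly, packing dimensions of Borel sets are handled directly by Baire's theorem, which removes the need for Howroyd's packing-type measures and his compact subset theorem.
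\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

Let $1\leq m<n$, let $G(n,m)$ be the space of $m$-dimensional subspaces of $\rn$ with its invariant probability measure $\gamma_{n,m}$, and let $\pi_V$ be orthogonal projection onto $V$. By the theorem of Marstrand \cite{Mar} and Mattila \cite{Mat4}, every Borel set $E\subset\rn$ satisfies
\[
\hdd \pi_V E\ =\ \min\{\hdd E,m\}
\]
for almost all $V$. This formula fails for box and packing dimensions \cite{FH,Jar}. Falconer and Howroyd \cite{FH2,How} showed that these dimensions of $\pi_VE$ nevertheless have almost sure values, the \emph{dimension profiles} of $E$.

Descriptions of the upper box profile by minimal energies appear in \cite{How,KX}. Falconer \cite{Fa2,Fa} took capacities as the definition, reproved the projection theorem from there, and added a new estimate for the exceptional subspaces. His proofs are the simplest that we know of, and they are the ones to which the recent accounts \cite{Fa3,FL} refer. They have three substantial ingredients, each of which is replaced here by a short direct argument.

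The upper bound in \cite{Fa} rests on the existence of an equilibrium measure, a variational inequality for its potential, and a pigeonhole argument over scales that turns this inequality into a covering estimate. In Section \ref{seccount} we just lift a separated subset of $\pi_VE$ to $E$ and give its points equal mass. Such a test measure is in the spirit of the weighted packings of \cite{How}, but no weights need to be optimised.

The estimate for exceptional subspaces in Theorem \ref{mainC} is proved in \cite{Fa} with a smoothed Riesz kernel, its distributional Fourier transform, an energy identity and a family of weighted projected measures. We keep the underlying idea of averaging slabs in frequency space, which comes from \cite{Fa1}, but use none of these constructions. In Section \ref{secfour} we count close pairs of points by a form of Esseen's concentration inequality \cite{Ess}, once for an ellipsoid and once for a ball.

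The largest saving concerns packing dimension. For a Borel set $E$, the proof in \cite{Fa} needs a compact subset of $E$ with nearly the same profile. This is imported from Howroyd's theory of packing-type measures \cite[Theorem 22]{How}, and the lack of a simple direct proof is pointed out. In Section \ref{secpac} we observe that no such subset is needed. It is enough to write $E$ as a continuous image of a complete separable metric space and to carry out the usual category argument \cite{FH,Fa} in that space. This device is familiar in descriptive set theory, for instance from Solecki's work on covers by closed sets \cite{Sol}, which has been applied to packing-type measures in \cite{HS}.

The remaining step, which obtains lower bounds by averaging over $V$, is Kaufman's method \cite{Kau}, used much as in \cite{Fa,How}. We arrange it so that it is carried out once, for all three theorems and all four dimensions. The outside results that we use are textbook ones, and those from geometric measure theory are stated in Section \ref{secdef}.

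\subsection{Results on projections and exceptional directions}

In the following statements $\dim$ is any one of
\[
(i)\ \hdd,\qquad (ii)\ \lbd,\qquad (iii)\ \ubd,\qquad (iv)\ \pkd,
\]
that is, Hausdorff, lower box, upper box or packing dimension, and $\dim^s$ is the corresponding profile, defined in Section \ref{secdef}. The set $E\subset\rn$ is non-empty and Borel, and in cases (ii) and (iii) it is also bounded.

\begin{theo}\label{mainA}
Every $V\in G(n,m)$ satisfies $\dim\pi_VE\leq\dim^mE$, and $\gamma_{n,m}$-almost every $V$ satisfies $\dim\pi_VE=\dim^mE$.
\end{theo}

\begin{theo}\label{mainB}
If $0\leq s\leq m$ then
\[
\hdd\{V\in G(n,m):\dim\pi_VE<\dim^sE\}\ \leq\ m(n-m)-(m-s).
\]
\end{theo}

\begin{theo}\label{mainC}
If $0\leq\gamma\leq n-m$ then
\[
\hdd\{V\in G(n,m):\dim\pi_VE<\dim^{m+\gamma}E-\gamma\}\ \leq\ m(n-m)-\gamma.
\]
\end{theo}

These are Theorems 1.1--1.3 of \cite{Fa}. Parts (i) are classical \cite{Fa1,Kau,Mar,Mat4} and are quoted there; here they are proved along with the rest.

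All the lower bounds can be put in a single statement. Write $D=m(n-m)$ and $a_+=\max\{a,0\}$, and let $\mathcal{H}^a$ denote Hausdorff measure. Call $W\subset G(n,m)$ \emph{$s$-null} if $\mathcal{H}^{D-|s-m|}(W)=0$, so that the $m$-null sets are the sets of $\gamma_{n,m}$-measure zero. We will show that for $0<s\leq n$,
\be\label{lower}
\dim\pi_VE\ \geq\ \dim^sE-(s-m)_+\quad\mbox{for all $V$ outside an $s$-null set.}
\ee
The case $s=m$ is the almost sure lower bound in Theorem \ref{mainA}. The cases $s\leq m$ and $s=m+\gamma$ give Theorems \ref{mainB} and \ref{mainC}, and show moreover that the exceptional sets have zero measure in the stated dimension. (When $s=0$ the profiles vanish and there is nothing to prove.) Thus our task is to establish \eqref{lower} and the upper bound in Theorem \ref{mainA}.

\section{Capacities and covering numbers}

\subsection{Energies and dimension profiles}\label{secdef}

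For a non-empty compact $E\subset\rn$, let $\M(E)$ be the set of Borel probability measures on $E$. Following \cite{Fa}, for $s\geq0$ and $r>0$ define the \emph{kernel}, \emph{energy} and \emph{capacity} by
\[
\phi_r^s(x)=\Big(\frac{r}{\max\{r,|x|\}}\Big)^s,\qquad
I_r^s(\mu)=\iint\phi_r^s(x-y)\,d\mu(x)d\mu(y),
\]
\[
\frac1{C_r^s(E)}=\inf_{\mu\in\M(E)}I_r^s(\mu).
\]
A bounded set is assigned the capacity of its closure. The \emph{box dimension profiles} are
\[
\lbd^sE=\varliminf_{r\to0}\frac{\log C_r^s(E)}{-\log r},\qquad
\ubd^sE=\varlimsup_{r\to0}\frac{\log C_r^s(E)}{-\log r}.
\]
The box dimensions $\lbd E$ and $\ubd E$ are given by the same formulae with $C_r^s(E)$ replaced by $N_r(E)$, the least number of sets of diameter at most $r$ that cover $E$. Both quantities are monotone in $r$, so all these limits may be taken along $r_k=2^{-k}$.

For any $E\subset\rn$ the \emph{Hausdorff profile} is $\hdd^sE=\min\{s,\hdd E\}$, and the \emph{packing profile} is
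\be\label{packpro}
\pkd^sE=\inf\Big\{\sup_j\ubd^sK_j:\ E\subset\bigcup_{j=1}^\infty K_j,\ K_j\mbox{ non-empty and compact}\Big\}.
\ee
Replacing $\ubd^s$ by $\ubd$ in \eqref{packpro} gives the packing dimension $\pkd E$.

We identify $V\in G(n,m)$ with the matrix $\pi_V$ and use the operator norm metric $\|\pi_V-\pi_{V'}\|$. Then $G(n,m)$ is a compact homogeneous manifold of dimension $D$. Hence $\gamma_{n,m}$ is a multiple of $\mathcal{H}^D$, and the measure of a ball $B(V,\delta)$ is comparable to $\delta^D$ for $0<\delta\leq1$.

We will use two standard facts about a Borel subset $A$ of a Euclidean space \cite[Chapter 8]{Mat}. \emph{Frostman's lemma} states that if $\mathcal{H}^a(A)>0$, then some probability measure $\tau$ with compact support in $A$ satisfies $\tau(B(x,\delta))\leq b\delta^a$ for a constant $b$ and all $x$ and $\delta>0$. (For $a=0$ take a point mass.) The \emph{energy criterion} states that if $0<t<\hdd A$, then some probability measure $\mu$ with compact support in $A$ has $\iint|x-y|^{-t}d\mu(x)d\mu(y)<\infty$, and conversely that the existence of such a measure implies $\hdd A\geq t$.

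We write $X\lesssim Y$ if $X\leq cY$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. The constant $c$ may depend on $n,m,s$, the diameter of $E$ and the constant $b$ in \eqref{frost} below, but never on $r$, $V$ or $\mu$.

\subsection{Covering numbers of projections}\label{seccount}

For $\mu\in\M(E)$, denote the proportion of pairs whose projections are $r$-close by
\[
P_r(\mu,V)=(\mu\times\mu)\{(x,y):|\pi_V(x-y)|\leq r\}.
\]
By Fubini's theorem this is a Borel function of $V$.

\begin{lem}\label{count}
Let $E\subset\rn$ be non-empty and compact. For all $\mu\in\M(E)$, $V\in G(n,m)$ and $0<r\leq\frac12$,
\be\label{twosided}
\frac1{P_r(\mu,V)}\ \leq\ N_r(\pi_VE)\ \lesssim\ \log(1/r)\,C_r^m(E).
\ee
\end{lem}

\begin{proof}
Partition $E$ into $N_r(\pi_VE)$ Borel sets $A_i$ whose projections have diameter at most $r$. The left-hand inequality follows from Cauchy's inequality:
\[
1=\Big(\sum_i\mu(A_i)\Big)^2\leq N_r(\pi_VE)\sum_i\mu(A_i)^2\leq N_r(\pi_VE)\,P_r(\mu,V).
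\]

For the right-hand one, take a maximal set of points $z_1,\ldots,z_N\in\pi_VE$ more than $r/2$ apart, so that $N_r(\pi_VE)\leq N$. The balls $B(z_j,r/4)$ in $V$ are disjoint, and $\phi_r^m(z_i-z_j)\leq2^m\phi_r^m(z_i-z)$ for $z$ in the $j$th ball. So for each $i$, with $L=1+{\rm diam}\,E$,
\[
\sum_j\phi_r^m(z_i-z_j)\ \lesssim\ r^{-m}\int_{V\cap B(0,L)}\phi_r^m(z)\,dz\ \lesssim\ \log(1/r).
\]
Choose $x_i\in E$ with $\pi_Vx_i=z_i$, and let $\nu$ give mass $1/N$ to each $x_i$. Since $|x_i-x_j|\geq|z_i-z_j|$,
\[
\frac1{C_r^m(E)}\ \leq\ I_r^m(\nu)\ \leq\ \frac1{N^2}\sum_{i,j}\phi_r^m(z_i-z_j)\ \lesssim\ \frac{\log(1/r)}N.\qedhere
\]
\end{proof}

\section{Proofs of the projection theorems}

This section treats Hausdorff and box dimensions. The Fourier transform appears only in Section \ref{secfour}, which is not needed for Theorems \ref{mainA} and \ref{mainB}.

\subsection{Proofs of Theorems \ref{mainA} and \ref{mainB}, parts (i)--(iii)}

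We will average $P_r(\mu,V)$ against Borel probability measures $\tau$ on $G(n,m)$ that satisfy, for some constant $b$,
\be\label{frost}
\tau(B(V,\delta))\ \leq\ b\,\delta^{D-|s-m|}\qquad(V\in G(n,m),\ \delta>0).
\ee
For Theorem \ref{mainA} the only case needed is $s=m$ and $\tau=\gamma_{n,m}$. We include a proof of the following well-known estimate, for which see also \cite{Fa1,Mat4}.

\begin{lem}\label{geom}
If $\tau$ satisfies \eqref{frost}, then for all unit vectors $e$ and $0<\delta\leq1$,
\[
\tau\{V:|\pi_Ve|\leq\delta\}\lesssim\delta^{m-|s-m|},\qquad
\tau\{V:|\pi_{V^\perp}e|\leq\delta\}\lesssim\delta^{n-m-|s-m|}.
\]
\end{lem}

\begin{proof}
Let $S_\delta$ be either set, and let $l=m$ or $l=n-m$ respectively. By rotational invariance, $\gamma_{n,m}(S_\delta)$ is the proportion of the unit sphere that lies within $\delta$ of a fixed subspace of codimension $l$. Thus $\gamma_{n,m}(S_\delta)\lesssim\delta^l$ for all $\delta>0$. If $V\in S_\delta$ then $B(V,\delta)\subset S_{2\delta}$, so by Fubini's theorem
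\begin{align*}
\delta^D\tau(S_\delta)\ &\lesssim\ \int_{S_\delta}\gamma_{n,m}(B(V,\delta))\,d\tau(V)\\
&\leq\ \int_{S_{2\delta}}\tau(B(V',\delta))\,d\gamma_{n,m}(V')\ \lesssim\ \delta^{D-|s-m|+l}.\qedhere
\end{align*}
\end{proof}

All of the lower bounds come from the next inequality.

\begin{prop}\label{average}
Let $E\subset\rn$ be non-empty and compact, let $0<s\leq n$, and let $\tau$ satisfy \eqref{frost}. Then for all $\mu\in\M(E)$ and $r=2^{-k}$ with $k\geq1$,
\[
\int P_r(\mu,V)\,d\tau(V)\ \lesssim\ r^{-(s-m)_+}I_r^s(\mu).
\]
\end{prop}

\begin{proof}[Proof for $s\leq m$]
We have $\tau\{V:|\pi_V(x-y)|\leq r\}\lesssim\phi_r^s(x-y)$. This is trivial if $|x-y|\leq r$, and otherwise it is Lemma \ref{geom} with $\delta=r/|x-y|$. Now integrate with respect to $\mu\times\mu$.
\end{proof}

The case $s>m$ is proved in Section \ref{secfour}. The deductions that follow are the same for every $s$.

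\begin{cor}\label{almost}
Let $E\subset\rn$ be non-empty and compact, let $0<s\leq n$, and let $\mu_1,\mu_2,\ldots\in\M(E)$. For each $V$ outside an $s$-null set, and all sufficiently large $k$,
\be\label{eventually}
P_{r_k}(\mu_k,V)\ \leq\ k^2\,r_k^{-(s-m)_+}I_{r_k}^s(\mu_k).
\ee
\end{cor}

\begin{proof}
Let $W_k$ be the Borel set of $V$ for which \eqref{eventually} fails, and let $W=\limsup_kW_k$. If $\tau$ satisfies \eqref{frost}, then Proposition \ref{average} and Markov's inequality give $\tau(W_k)\lesssim k^{-2}$, so $\tau(W)=0$ by the Borel--Cantelli lemma. For $s=m$ take $\tau=\gamma_{n,m}$. In general, Frostman's lemma shows that a Borel set carrying no such $\tau$ is $s$-null.
\end{proof}

\begin{proof}[Proof of parts (ii) and (iii)]
Replacing $E$ by its closure changes neither its box profiles nor the box dimensions of its projections, so let $E$ be compact. Choose $\mu_k\in\M(E)$ with $I_{r_k}^s(\mu_k)\leq2/C_{r_k}^s(E)$. By \eqref{twosided} and \eqref{eventually},
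\[
\frac{r_k^{(s-m)_+}}{2k^2}\,C_{r_k}^s(E)\ \leq\ N_{r_k}(\pi_VE)\ \lesssim\ k\,C_{r_k}^m(E).
\]
The right-hand inequality holds for all $V$ and $k$, and the left-hand one for $V$ outside an $s$-null set and all large $k$. Take logarithms, divide by $-\log r_k$ and pass to lower or upper limits. This gives the upper bound in Theorem \ref{mainA} and also \eqref{lower}.
\end{proof}

\begin{proof}[Proof of part (i)]
The upper bound holds because $\pi_V$ is a Lipschitz map into an $m$-dimensional space. For \eqref{lower} we may assume that $\hdd^sE>(s-m)_+$. Let $(s-m)_+<t<\hdd^sE$, and take a probability measure $\mu$ with compact support in $E$ such that $J=\iint|x-y|^{-t}d\mu(x)d\mu(y)<\infty$. As $t<s$ we have $\phi_r^s(x)\leq(r/|x|)^t$, so $I_r^s(\mu)\leq Jr^t$.

Apply Corollary \ref{almost} to the support of $\mu$, with every $\mu_k=\mu$. For $V$ outside an $s$-null set and all $0<u<t-(s-m)_+$, it gives
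\[
\iint\frac{d\mu(x)d\mu(y)}{|\pi_Vx-\pi_Vy|^u}\ \leq\ 2^u+\sum_{k=1}^\infty2^{(k+1)u}P_{r_k}(\mu,V)\ <\ \infty.
\]
By the energy criterion for the projection of $\mu$, such $V$ satisfy $\hdd\pi_VE\geq t-(s-m)_+$. Now let $t$ increase to $\hdd^sE$ along a sequence.
\end{proof}

\subsection{Proof of Theorem \ref{mainC}, parts (i)--(iii)}\label{secfour}

It remains only to prove Proposition \ref{average} for $s>m$. Write $\widehat\mu(\xi)=\int{\rm e}^{{\rm i}\xi\cdot x}d\mu(x)$, and similarly for functions, and let $B$ be the closed unit ball of $\rn$. We need the following form of Esseen's inequality \cite{Ess}.

\begin{lem}\label{esseen}
For every Borel probability measure $\mu$ on $\rn$ and every symmetric positive definite matrix $A$,
\[
(\mu\times\mu)\{(x,y):|A(x-y)|\leq1\}\ \asymp\ \frac1{\det A}\int_{A(B)}|\widehat\mu(\xi)|^2d\xi,
\]
with constants depending only on $n$.
\end{lem}

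\begin{proof}
The image of $\mu$ under $A$ has transform $\widehat\mu(A\xi)$, so we may take $A$ to be the identity. Let $g=1_{B(0,1/2)}$ and $h=g*g$. Then $\widehat g(\xi)=\int g(x)\cos(\xi\cdot x)\,dx$ is real, and on $B$ it is at least $\cos(\frac12)\int g$. Hence
\[
0\ \leq\ h\ \lesssim\ 1_B\ \lesssim\ \widehat g^{\,2}\ =\ \widehat h.
\]
For integrable $f$, Fubini's theorem gives
\[
\iint\widehat f(x-y)\,d\mu(x)d\mu(y)=\int f(\xi)|\widehat\mu(\xi)|^2d\xi.
\]
Taking $f=h$ proves `$\lesssim$'. Taking $f=\widehat h$ proves `$\gtrsim$', since $\widehat h$ is integrable by Plancherel's theorem and its transform is $(2\pi)^nh$, the function $h$ being even and continuous.
\end{proof}

\begin{proof}[Proof of Proposition \ref{average} for $s>m$]
Let $L=1+{\rm diam}\,E$ and put
\[
A=\tfrac12\big(r^{-1}\pi_V+L^{-1}\pi_{V^\perp}\big),\qquad\mbox{so that}\quad\det A\asymp r^{-m}.
\]
If $x,y\in E$ and $|\pi_V(x-y)|\leq r$ then $|A(x-y)|\leq1$. Every $\xi\in A(B)$ satisfies $|\xi|\leq1/r=2^k$ and $|\pi_{V^\perp}\xi|\leq1$. So by Lemma \ref{esseen},
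\[
P_r(\mu,V)\ \lesssim\ r^m\int_{|\xi|\leq2^k,\ |\pi_{V^\perp}\xi|\leq1}|\widehat\mu(\xi)|^2d\xi.
\]
By Lemma \ref{geom}, $\tau\{V:|\pi_{V^\perp}\xi|\leq1\}\lesssim|\xi|^{s-n}$ for $|\xi|\geq1$. Integrate over $V$, split the range of $\xi$ into $B$ and dyadic annuli, and apply Lemma \ref{esseen} again, now to $2^j$ times the identity:
\begin{align*}
\int P_r(\mu,V)\,d\tau(V)\ &\lesssim\ r^m\sum_{j=0}^k2^{j(s-n)}\int_{|\xi|\leq2^j}|\widehat\mu(\xi)|^2d\xi\\
&\lesssim\ r^m\sum_{j=0}^k2^{js}\,(\mu\times\mu)\{(x,y):|x-y|\leq2^{-j}\}\\
&\lesssim\ r^m\iint\max\{r,|x-y|\}^{-s}\,d\mu(x)d\mu(y)\ =\ r^{m-s}I_r^s(\mu).
\end{align*}
The last inequality comes from summing a geometric series for each pair $(x,y)$.
\end{proof}

\section{Packing dimensions of projections}\label{secpac}

We now deduce parts (iv) from parts (iii). It is immediate from \eqref{packpro} that $\pkd^s$ is monotone, that $\pkd^s\bigcup_iA_i=\sup_i\pkd^sA_i$ for countable unions, and that $\pkd^sA\leq\ubd^s\overline A$ for non-empty bounded $A$.

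The only property of a Borel set $E\subset\rn$ that we need is that $E=f(X)$ for some complete separable metric space $X$ and continuous $f:X\to\rn$, see \cite[Theorem 13.7]{Kec}. This is elementary. Closed sets have this form, and if the sets $f_i(X_i)$ do, then so do their union (use the disjoint union of the $X_i$) and their intersection (use the closed subset of $\prod_iX_i$ on which all the $f_i(x_i)$ agree).

In the next proposition the compact sets $F_i$ are not required to lie in $E$, and this is what makes them easy to find.

\begin{prop}\label{family}
Let $E\subset\rn$ be a Borel set and let $0\leq t<\pkd^sE$. There is a countable family of non-empty compact sets $F_i\subset\rn$, each with $\ubd^sF_i>t$, such that every countable cover of $E$ by closed sets has a member containing some $F_i$.
\end{prop}

\begin{proof}
Write $E=f(X)$ as above. By continuity, $X$ has a countable base of open sets with bounded images. Let $Z$ be the union of those basic sets $U$ with $\pkd^sf(U)\leq t$. Then $\pkd^sf(Z)\leq t$, so the closed set $Y=X\setminus Z$ is non-empty. Let $U_i$ run through the basic sets that meet $Y$, and put $F_i=\overline{f(U_i\cap Y)}$.

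As $U_i\not\subset Z$, we have $\pkd^sf(U_i)>t$. But $f(U_i)\subset F_i\cup f(Z)$, so $\ubd^sF_i\geq\pkd^sF_i>t$.

If closed sets $K_j$ cover $E$, then the closed sets $f^{-1}(K_j)$ cover the complete space $Y$. By Baire's theorem one of them contains some $U_i\cap Y$, and then $F_i\subset K_j$.
\end{proof}

\begin{proof}[Proof of part (iv) of Theorems \ref{mainA}, \ref{mainB} and \ref{mainC}]
If non-empty compact sets $K_j$ cover $E$, then by Theorem \ref{mainA}(iii) every $V$ satisfies
\[
\pkd\pi_VE\ \leq\ \sup_j\ubd\pi_VK_j\ \leq\ \sup_j\ubd^mK_j.
\]
Taking the infimum over such covers gives $\pkd\pi_VE\leq\pkd^mE$.

For \eqref{lower} we may assume that $\pkd^sE>0$. Let $0\leq t<\pkd^sE$ and take the sets $F_i$ of Proposition \ref{family}. There are countably many of them, so case (iii) of \eqref{lower} shows that every $V$ outside an $s$-null set satisfies
\[
\ubd\pi_VF_i\ >\ t-(s-m)_+\qquad\mbox{for all }i.
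\]
Fix such a $V$. If compact sets $K_j$ cover $\pi_VE$, then the closed sets $\pi_V^{-1}(K_j)$ cover $E$. Hence some $K_j$ contains some $\pi_VF_i$, and so has $\ubd K_j>t-(s-m)_+$. Therefore $\pkd\pi_VE\geq t-(s-m)_+$. Letting $t$ increase to $\pkd^sE$ along a sequence completes the proof.
\end{proof}

Since only the representation $E=f(X)$ was used, this proof of part (iv) applies unchanged to analytic sets.

\end{document}
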